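\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Av}{Av}

\title{The fourth moment of twisted newforms}
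\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random wave conjecture predicts that the normalised fourth moment of a complex-valued newform tends to $2$ as its level grows. We prove this prediction, unconditionally, for almost all twists of any given holomorphic or Maa\ss\ newform by characters of large squarefree conductor. For a prime conductor $p$ the asymptotic formula holds with a power saving for all but $O(p^{1/2+\epsilon})$ characters. The estimates are uniform in the form that is being twisted.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Berry \cite{berry}, the eigenfunctions of a chaotic system should be distributed like Gaussian random waves. For modular forms there are two ways of passing to the limit. One can fix the surface and increase the eigenvalue or the weight, or one can increase the level, see \cite{abl} for a general formulation of the second kind. After the $L^2$-norm has been normalised, the first even moment left to test is the fourth. It should tend to $3$ for real-valued forms and to $2$ for complex-valued ones.

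Most of what is known concerns a fixed surface. Buttcane and Khan \cite{bk2} obtained the value $3$ for Hecke--Maa\ss\ forms under the generalised Lindel\"of hypothesis. Unconditional asymptotic formulae are available for Eisenstein series \cite{dk} and for dihedral forms \cite{hk}, and Ki \cite{ki} gave an essentially sharp upper bound on the modular surface. In the weight aspect the value $2$ was conjectured in \cite{bky} and confirmed by Khan \cite{khan} on average over the form and the weight.

The level aspect is less developed. Blomer \cite{blomer} proved the expected upper bound, up to a factor $N^{\epsilon}$, on average over the holomorphic newforms of prime level $N$. Upper bounds for individual forms of prime level are studied in \cite{bk1}. These arguments pass through moments of triple product $L$-functions, and they do not produce the Gaussian constant.

In this note we determine the fourth moment for almost all members of the family $\{f\otimes\chi\}$, where $\chi$ runs over the primitive characters to a squarefree modulus. This is a very short family. For a prime modulus $p$ it has $p-2$ members, while their level is of size $p^2$. We bound the mean square of the deviation from the Gaussian value, so that we obtain an asymptotic formula for the members of the family themselves, and not just for their average. We are not aware of an earlier asymptotic formula for this family, even on average.

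\subsection{Set-up and main result}

Put $G=\GL_2^+(\R)/\R_{>0}$. If a function $h$ on $G$ is left invariant under a congruence subgroup $\Gamma$, then $\mean{h}$ stands for its integral against the invariant probability measure on $\Gamma\backslash G$. This mean does not depend on $\Gamma$, and it does not change when $h$ is translated on the left by an element of $\GL_2^+(\Q)$.

Let $f$ be a cuspidal newform of level $M$ and arbitrary nebentypus. It may be holomorphic of any weight $k\geq 1$, or a Maa\ss\ form of weight $0$ or $1$. Its usual lift to $G$ is bounded and left invariant under $\Gamma_1(M)$. We write $\V(f)$ for the space of finite linear combinations of right translates of this lift. For $0\neq F\in\V(f)$ we define
\[
	\M(F)=\frac{\mean{\abs{F}^4}}{\mean{\abs{F}^2}^2}.
\]
When $F$ is the lift itself we also write $\M(f)$. This is the normalised fourth moment of $y^{k/2}\abs{f}$ in the holomorphic case, and of $\abs{f}$ in the Maa\ss\ case.

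Let $\chi$ be a primitive character modulo $q$, where $(q,M)=1$. Then $f\otimes\chi$ is a newform of level $Mq^2$, see \cite{al}. The map
\begin{equation}\label{eq:twist}
	F\mapsto F_{\chi},\qquad F_{\chi}(g)=\frac{1}{\tau(\overline{\chi})}\sum_{u \bmod q}\overline{\chi}(u)F\left(\begin{pmatrix}1&u/q\\0&1\end{pmatrix}g\right),
\end{equation}
in which $\tau$ is the Gau\ss\ sum, takes the lift of $f$ to the lift of $f\otimes\chi$. It therefore takes $\V(f)$ to $\V(f\otimes\chi)$. The symbol $\Av_{\chi \bmod q}$ denotes the average over all primitive characters modulo $q$. A squarefree $q$ has such characters exactly when it is odd.

\begin{theorem}\label{th:main}
Let $q>1$ be odd, squarefree and coprime to $M$, and let $P$ be its largest prime factor. Then
\[
	\Av_{\chi\bmod q}\abs{\M(f\otimes\chi)-2}^2\ll P^{-\frac12}+q^{-\frac32}\M(f)^2
\]
with an absolute implied constant. The same bound holds with $f$ and $f\otimes\chi$ replaced by $F$ and $F_{\chi}$, for every $0\neq F\in\V(f)$.
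\end{theorem}

Since $P\to\infty$ as $q\to\infty$ through squarefree numbers, almost all twists of a fixed newform have the Gaussian fourth moment. But $f$ need not be fixed, because its level, weight and eigenvalue enter only through $\M(f)$. For instance, Chebyshev's inequality gives the following.

\begin{cor}\label{cor:prime}
Let $p\nmid M$ be an odd prime with $\M(f)\leq p^{1/2}$, and let $0<\delta<\frac14$. Then
\[
	\abs{\M(f\otimes\chi)-2}\leq p^{-\delta}
\]
for all but $O(p^{\frac12+2\delta})$ primitive characters $\chi$ modulo $p$.
\end{cor}

The freedom in the choice of $F$ gives the random wave prediction for all correlations up to order four.

\begin{cor}\label{cor:wick}
Fix $F\in\V(f)$ with $\mean{\abs{F}^2}=1$ and $g_1,\ldots,g_n\in G$, and put $F_i(g)=F(gg_i)$. For $\chi$ primitive modulo $q$ consider the random vector
\[
	\mean{\abs{F_{\chi}}^2}^{-\frac12}\bigl(F_{\chi}(gg_1),\ldots,F_{\chi}(gg_n)\bigr),\qquad g\in\Gamma_1(Mq^2)\backslash G.
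\]
Let $q\to\infty$ through odd squarefree integers coprime to $M$. Apart from a proportion $o(1)$ of the characters, the mixed moments of order at most four of this vector tend to those of the circularly symmetric complex Gaussian vector with covariances $\mean{F_i\overline{F_j}}$.
\end{cor}

Let us describe the proof for $q=p$. It makes no use of $L$-functions. After a translation, all twists of $f$ lie in a single copy of the Steinberg representation of $\SL_2(\F_p)$, the one obtained from the $p+1$ Hecke translates of $f$. Above each point of the original surface they are thus encoded in one function $w$ on the projective line over $\F_p$. We show that for \emph{every} $w$ and most $\chi$ the fourth moment over the fibre is close to $2\norm{w}_2^4-\norm{w}_4^4$ (Lemma~\ref{lm:local}). The quantity $\norm{w}_2^2$ is a sum of squares over an orthonormal basis of the representation. It is a pushed-forward mass of the kind studied in \cite{nelson}, and here the spectral gap of the Hecke operator makes it nearly constant.

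The local statement rests on two estimates. The first concerns the four-point correlation $Q(r)$ of $w$ along quadruples with cross-ratio $r$. Expanding $Q$ in spherical functions gives $\sum_r Q(r)^2\ll p^2$, and this would only show that the mean square in Theorem~\ref{th:main} is bounded. We gain a factor $p^{1/2}$ by playing off against each other the expansions that belong to two different pairings of the four points. Comparing two expansions of a four-fold product is an idea of Bernstein and Reznikov \cite{br}. The second estimate is a large sieve inequality for squares of Legendre sums. It comes from an elementary identity, which is a version of Clausen's formula over finite fields (compare \cite{eg}).

\begin{rem}
We do not prove the conjecture for every character. Some exceptions are expected, since for a real-valued Maa\ss\ form and a quadratic character the predicted limit is $3$. Whether there are exceptions of large order is left open.
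\end{rem}

\section{Preliminaries}

From now on $p$ is an odd prime and $\eta$ is the quadratic character modulo $p$. Characters are extended by zero to non-invertible elements, and all implied constants are absolute.

\subsection{The projective line}

Write $\PP=\PP^1(\F_p)$. We fix a representative in $\F_p^2$ for each point, with $\infty=(1,0)$ and $\alpha=(\alpha,1)$ for $\alpha\in\F_p$. Matrices act on these as on column vectors, and $[x,y]$ is the determinant of the pair $x,y$. Let
\[
	\Omega=\{(a,b)\in\PP\times\PP\colon a\neq b\},\qquad \sharp\Omega=p(p+1).
\]
Norms of functions on $\PP$ and on $\Omega$ refer to the counting measure. For $(x_1,x_2),(x_3,x_4)\in\Omega$ we use the cross-ratio
\[
	r(x_1,x_2;x_3,x_4)=\frac{[x_1,x_3][x_2,x_4]}{[x_1,x_2][x_3,x_4]}.
\]
It differs from $0$ and $1$ if and only if the four points are distinct. It is unchanged if the two pairs are swapped, and for distinct points it is inverted if $x_2$ and $x_3$ are swapped.

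We call $w\colon\PP\to\C$ \emph{balanced} if $\sum_x w(x)=0$. For a character $\chi\neq1$ modulo $p$ and $a,b\in\PP$ put
\[
	L_{\chi}w(a,b)=\sum_{x\in\PP}w(x)\chi([x,a])\overline{\chi}([x,b]),\qquad
	I_{j,\chi}(w)=\frac{1}{p(p+1)}\sum_{(a,b)\in\Omega}\abs{L_{\chi}w(a,b)}^j.
\]
The absolute value of $L_{\chi}w(a,b)$ does not depend on the representatives. We will repeatedly use
\begin{equation}\label{eq:orth}
	\sum_{a\in\PP}\chi([x,a])\overline{\chi}([x',a])=p\,\delta_{x=x'}.
\end{equation}

\begin{lemma}\label{lm:second}
For balanced $w$ we have $I_{2,\chi}(w)=(1-p^{-1})\norm{w}_2^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:orth} the sum of $\abs{L_{\chi}w(a,b)}^2$ over all $a,b\in\PP$ is $p^2\norm{w}_2^2$. As $L_{\chi}w(a,a)=-w(a)$, the diagonal accounts for $\norm{w}_2^2$.
\end{proof}

For $x=(x_1,\ldots,x_4)$ with entries in $\PP$ we abbreviate
\[
	W(x)=w(x_1)\overline{w(x_2)}\,\overline{w(x_3)}w(x_4).
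\]
The \emph{pattern} of $x$ is the partition of $\{1,2,3,4\}$ which records the coincidences among the $x_i$.

\begin{lemma}\label{lm:pattern}
If $w$ is balanced and $\norm{w}_2=1$, then the sum of $W(x)$ over all $x$ of a given pattern is $O(1)$.
\end{lemma}
\begin{proof}
By inclusion and exclusion it is enough to sum over all $x$ that are constant on the blocks of a given partition. Such a sum is a product over the blocks. A block with one element gives $0$, and a block with $j\geq2$ elements gives at most $\norm{w}_j^j\leq1$ in absolute value.
\end{proof}

\subsection{A character sum}

The only algebro-geometric input is the following consequence of the work of Deligne and Katz.

\begin{lemma}\label{lm:katz}
Let $B$ be a product of finite field extensions of $\F_p$ of total degree $n$, with norm map $\Nm$. Let $\Theta$ be a character of $B^{\times}$ which is non-trivial on each factor. Then for all $t\in\F_p^{\times}$ we have
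\[
	\Bigl\lvert\sum_{\xi\in B,\ \Nm\xi=t}\Theta(1-\xi)\Bigr\rvert\leq np^{\frac{n-1}{2}}.
\]
\end{lemma}
\begin{proof}
The conditions $\Nm\xi=t$ and $\Nm(1-\xi)\neq0$ define a variety $X$ over $\F_p$. The summand is the trace function of a lisse rank one sheaf $\mathcal{L}$ of weight zero on $X$. Over an extension that splits $B$ we can identify $X$ with
\[
	\{(\xi_1,\ldots,\xi_n)\colon \xi_1\cdots\xi_n=t,\ \xi_i\neq1\},
\]
and $\mathcal{L}$ with a tensor product of Kummer sheaves $\mathcal{L}_{\theta_i(1-\xi_i)}$ in which all $\theta_i$ are non-trivial. So the compactly supported geometric cohomology of $\mathcal{L}$ is the stalk at $t$ of the multiplicative $!$-convolution of the sheaves $\mathcal{L}_{\theta_i(1-x)}$ on $\mathbb{G}_m$.

Geometrically, $\mathcal{L}_{\theta_i(1-x)}[1]$ is the hypergeometric complex with characters $(1;\theta_i)$. The convolution of these is the hypergeometric complex with characters $(1,\ldots,1;\theta_1,\ldots,\theta_n)$. The two lists are disjoint. In this situation \cite[Theorem~8.4.2]{esde} states that the complex is $\mathcal{H}[1]$ for a middle extension sheaf $\mathcal{H}$ of generic rank $n$. Hence the cohomology of $\mathcal{L}$ is concentrated in degree $n-1$ and has dimension at most $n$. This includes the point $t=1$. By \cite[Th\'eor\`eme~3.3.1]{deligne} its weights are at most $n-1$, and the trace formula gives the claim.
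\end{proof}

\subsection{Passing to the projective line}

Let $p\nmid M$, put $\Gamma=\Gamma_1(M)$ and let $\Delta=\Gamma\diag(1,p)\Gamma$. The standard representatives \cite[Section~5.2]{ds} show that sending a matrix to the kernel of its reduction modulo $p$ gives a bijection $\Gamma\backslash\Delta\to\PP$. Choose $\alpha_x\in\Delta$ with kernel $x$. For $0\leq u<p$ we can take $\alpha_{-u}=\left(\begin{smallmatrix}1&u\\0&p\end{smallmatrix}\right)$. We normalise the Hecke operator on $L^2(\Gamma\backslash G)$ by
\[
	Th(g)=\frac{1}{p+1}\sum_{x\in\PP}h(\alpha_xg).
\]
On functions of mean zero its norm is at most
\begin{equation}\label{eq:gap}
	\rho_p=\frac{p^{\frac12+\frac{7}{64}}+p^{\frac12-\frac{7}{64}}}{p+1}\leq 2p^{-\frac{25}{64}}.
\end{equation}
For the cuspidal spectrum this is the bound of Kim and Sarnak \cite[Appendix~2]{kim}, and the continuous spectrum is tempered. Observe that $\sup_p\rho_p<1$.

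The operator $T$ acts on $\V(f)$ by a scalar $\mu$ with $\abs{\mu}\leq\rho_p$. Given $F\in\V(f)$ and $g\in G$ we obtain the balanced function
\[
	w_g(x)=F(\alpha_xg)-\mu F(g).
\]
Its mean square is the $\Gamma$-invariant function
\begin{equation}\label{eq:Psi}
	\Psi(g)=\frac{\norm{w_g}_2^2}{p+1}=T(\abs{F}^2)(g)-\abs{\mu}^2\abs{F(g)}^2.
\end{equation}

\begin{lemma}\label{lm:reduction}
For $\chi\neq1$ modulo $p$ and $j\in\{2,4\}$ we have
\[
	\mean{\abs{F_{\chi}}^j}=p^{-\frac j2}\mean{I_{j,\chi}(w_g)}.
\]
In particular $\mean{\abs{F_{\chi}}^2}=(1-p^{-2})(1-\abs{\mu}^2)\mean{\abs{F}^2}$.
\end{lemma}
\begin{proof}
We have $[-u,\infty]=-1$ and $[-u,0]=-u$. Since $\sum_u\overline{\chi}(u)=0$, it follows from \eqref{eq:twist} that
\[
	\tau(\overline{\chi})F_{\chi}(\diag(1,p)g)=\sum_{u\bmod p}\overline{\chi}(u)F(\alpha_{-u}g)=L_{\chi}w_g(\infty,0).
\]
Thus $\mean{\abs{F_{\chi}}^j}=p^{-j/2}\mean{\abs{L_{\chi}w_g(\infty,0)}^j}$. For $\gamma\in\Gamma$ the matrix $\alpha_x\gamma$ has kernel $\gamma^{-1}x$. Therefore $w_{\gamma g}(x)=w_g(\gamma^{-1}x)$ and
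\[
	\abs{L_{\chi}w_{\gamma g}(\infty,0)}=\abs{L_{\chi}w_g(\gamma^{-1}\infty,\gamma^{-1}0)}.
\]
The group $\Gamma$ surjects onto $\SL_2(\F_p)$, which is transitive on $\Omega$. Averaging over $\gamma$ proves the first formula. The second one follows from Lemma~\ref{lm:second} and \eqref{eq:Psi}.
\end{proof}

\section{The cross-ratio bound}

Throughout this section $w$ is balanced and $\norm{w}_2=1$. For $r\in\F_p\setminus\{0,1\}$ set
\[
	Q(r)=\sum_{r(x_1,x_2;x_3,x_4)=r}W(x).
\]
The symmetries of the cross-ratio and Lemma~\ref{lm:pattern} give
\begin{equation}\label{eq:Qsym}
	Q(r)\in\R,\qquad Q(r)=Q(r^{-1}),\qquad \sum_{r\neq0,1}Q(r)\ll1.
\end{equation}
We can write $Q(r)=(v_w,A_rv_w)$. Here $(\cdot,\cdot)$ is the inner product of $\ell^2(\Omega)$, the vector $v_w(a,b)=w(a)\overline{w(b)}$ has norm at most $1$, and $A_r$ is the self-adjoint operator
\[
	A_rv(x_1,x_2)=\sum_{\substack{(x_3,x_4)\in\Omega,\\ r(x_1,x_2;x_3,x_4)=r}}v(x_3,x_4).
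\]
Our first task is to diagonalise the operators $A_r$.

\subsection{Computing the eigenvalues}

The eigenvalues are Legendre and Soto-Andrade sums, see \cite{kable,katz-sa}. We derive them in a form to which Lemma~\ref{lm:katz} applies directly.

Let $D=\{\diag(s,1)\colon s\in\F_p^{\times}\}$ be the stabiliser of $(\infty,0)$ in $\PGL_2(\F_p)$, so that $\Omega=\PGL_2(\F_p)/D$. We recall the representations of $\PGL_2(\F_p)$ from \cite[Section~5.2]{fh}. Let $E$ be $\F_p\times\F_p$ or $\F_{p^2}$, and let $\theta$ be a non-trivial character of $E^{\times}/\F_p^{\times}$.
\begin{itemize}
	\item \textbf{Case 1 ($E$ split).} Here $\theta(z_1,z_2)=\omega(z_1/z_2)$ with $\omega\neq1$. We put $\varepsilon_{\theta}=1$ and let $\sigma_{\theta}$ be the representation induced from $(\omega,\omega^{-1})$. It is irreducible unless $\omega=\eta$, when it is the sum of $\eta\circ\det$ and the twisted Steinberg representation.
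	\item \textbf{Case 2 ($E$ a field).} Here we require $\theta^2\neq1$. We put $\varepsilon_{\theta}=-1$ and let $\sigma_{\theta}$ be the cuspidal representation attached to $\theta$.
\end{itemize}
In both cases the character table can be summarised by
\begin{equation}\label{eq:char}
	\tr\sigma_{\theta}(h)=\varepsilon_{\theta}\sum_{\substack{z\in E^{\times},\\ \tr z=\tr h,\ \Nm z=\det h}}\theta(z)\qquad\text{for non-scalar }h\in\GL_2(\F_p),
\end{equation}
and the $D$-fixed vectors in $\sigma_{\theta}$ form a line. Let $e_{\theta}$ be a unit vector on this line, and let $V_{\theta}\subset\ell^2(\Omega)$ be the space of the functions $h\mapsto(\sigma_{\theta}(h)e_{\theta},e')$, with $e'$ in $\sigma_{\theta}$.

If $\theta$ is taken up to inversion, then every irreducible representation occurs in exactly one $\sigma_{\theta}$, except for the trivial and the Steinberg representation. These two occur in $\ell^2(\Omega)$ with multiplicities one and two. Together they fill the space $V_0$ of functions $(a,b)\mapsto\beta_1(a)+\beta_2(b)$, which has dimension $2p+1$. We thus have the orthogonal decomposition
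\begin{equation}\label{eq:decomp}
	\ell^2(\Omega)=V_0\oplus\bigoplus_{\theta}V_{\theta}.
\end{equation}

\begin{lemma}\label{lm:eigen}
The operator $A_r$ preserves $V_0$, and its restriction to $V_0$ does not depend on $r$. On $V_{\theta}$ it acts by the scalar $\varepsilon_{\theta}S_{\theta}(r)$, where
\[
	S_{\theta}(r)=\sum_{\xi\in E,\ \Nm\xi=r}\theta(1-\xi).
\]
\end{lemma}
\begin{proof}
In the sum defining $A_rv(x_1,x_2)$, each of $x_3$ and $x_4$ runs once through $\PP\setminus\{x_1,x_2\}$. For $v(a,b)=\beta_1(a)+\beta_2(b)$ the sum is therefore $\sum_{x\neq x_1,x_2}(\beta_1+\beta_2)(x)$. This proves the first claim.

Now choose $k=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\F_p)$ with
\[
	r=r(\infty,0;k\infty,k0)=-\frac{bc}{\det k}=1-\frac{ad}{\det k}.
\]
All entries of $k$ are non-zero, because $r\neq0,1$. The pairs having cross-ratio $r$ with $(\infty,0)$ form one free $D$-orbit, so that $A_rv(h)=\sum_{t\in D}v(htk)$. The operator $\sum_{t\in D}\sigma_{\theta}(tk)$ has image in $\C e_{\theta}$, and so it multiplies $e_{\theta}$ by its trace. By \eqref{eq:char} the eigenvalue of $A_r$ on $V_{\theta}$ is
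\[
	\sum_{t\in D}\tr\sigma_{\theta}(tk)
	=\varepsilon_{\theta}\sum_{s\in\F_p^{\times}}\ \sum_{\substack{\tr z=as+d,\\ \Nm z=s\det k}}\theta(z)
	=\varepsilon_{\theta}\sum_{\substack{z\in E^{\times},\\ \tr z-a\Nm z/\det k=d}}\theta(z).
\]
Substitute $\xi=1-az/\det k$. Then $\theta(z)=\theta(1-\xi)$ and
\[
	\Nm\xi=1-\frac{a}{\det k}\Bigl(\tr z-\frac{a\Nm z}{\det k}\Bigr),
\]
so the summation condition becomes $\Nm\xi=r$.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{lm:cross}
We have
\[
	\sum_{r\neq0,1}Q(r)^2\ll p^{\frac32}.
\]
\end{lemma}
\begin{proof}
Let $m_{\theta}$ be the squared norm of the projection of $v_w$ to $V_{\theta}$, so that $\sum_{\theta}m_{\theta}\leq1$. By \eqref{eq:decomp} and Lemma~\ref{lm:eigen} there is a real number $Q_0$, independent of $r$, with
\[
	Q(r)-Q_0=\sum_{\theta}m_{\theta}\varepsilon_{\theta}S_{\theta}(r).
\]
The left hand side is invariant under $r\mapsto r^{-1}$. We insert the expansion once at $r$ and once at $r^{-1}$, and find
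\[
	\sum_{r\neq0,1}(Q(r)-Q_0)^2=\sum_{\theta,\theta'}m_{\theta}m_{\theta'}\varepsilon_{\theta}\varepsilon_{\theta'}\sum_{r\neq0,1}S_{\theta}(r)S_{\theta'}(r^{-1}).
\]
If $\theta$ and $\theta'$ belong to $E$ and $E'$, the inner sum is
\[
	\sum_{\substack{(\xi,\xi')\in E\times E',\\ \Nm\xi\cdot\Nm\xi'=1}}\theta(1-\xi)\theta'(1-\xi')\;-\;S_{\theta}(1)S_{\theta'}(1).
\]
Both characters are non-trivial on each field factor. Lemma~\ref{lm:katz}, used with $n=4$ and with $n=2$, bounds this expression by $4p^{3/2}+4p$. The point is that this holds for $\theta=\theta'$ as well. Hence $\sum_r(Q(r)-Q_0)^2\ll p^{3/2}$. Finally, the sum of squared deviations from a constant is smallest when that constant is the mean, so
\[
	\sum_{r\neq0,1}Q(r)^2\leq\sum_{r\neq0,1}(Q(r)-Q_0)^2+\frac{1}{p-2}\Bigl(\sum_{r\neq0,1}Q(r)\Bigr)^2.
\]
The last term is $O(1)$ by \eqref{eq:Qsym}.
\end{proof}

\section{The average over characters}

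Opening the fourth power in $I_{4,\chi}(w)$ leads to the sums
\[
	H_{\chi}(x)=\sum_{a\in\PP}\chi([x_1,a][x_4,a])\overline{\chi}([x_2,a][x_3,a]).
\]
The absolute value of $H_{\chi}(x)$ depends only on the $\PGL_2(\F_p)$-orbit of $x$. We first express it through the Legendre sum
\[
	P_{\chi}(c)=\sum_{\nu\in\F_p^{\times}}\chi(\nu)\eta(\nu^2-2c\nu+1),\qquad c\in\F_p\setminus\{\pm1\}.
\]

\begin{lemma}\label{lm:legendre}
If $\chi\neq1$ and the $x_i$ are distinct with cross-ratio $r$, then $\abs{H_{\chi}(x)}=\abs{P_{\chi}(c_r)}$, where $c_r=\frac{r+1}{r-1}$.
\end{lemma}
\begin{proof}
We may take $x=(\infty,0,1,b)$. Then $r=b/(b-1)$ and $c_r=2b-1$, and
\[
	\abs{H_{\chi}(x)}=\Bigl\lvert\sum_{\alpha\in\F_p\setminus\{0,1,b\}}\chi\Bigl(\frac{\alpha(\alpha-1)}{\alpha-b}\Bigr)\Bigr\rvert.
\]
The argument equals a given $\nu\neq0$ when $\alpha^2-(1+\nu)\alpha+b\nu=0$. This equation has $1+\eta(\nu^2-2c_r\nu+1)$ solutions, none of which is $0$, $1$ or $b$. Since $\sum_{\nu}\chi(\nu)=0$, the claim follows.
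\end{proof}

The next lemma is the large sieve inequality mentioned in the introduction.

\begin{lemma}\label{lm:sieve}
For all complex numbers $\beta_c$ we have
\[
	\sum_{\chi\neq1}\Bigl\lvert\sum_{c\neq\pm1}\beta_c\bigl(\abs{P_{\chi}(c)}^2-p\bigr)\Bigr\rvert^2\ll p^3\sum_{c\neq\pm1}\abs{\beta_c}^2.
\]
\end{lemma}
\begin{proof}
Put $h(\nu)=\nu^2-2c\nu+1$. Then $\abs{P_{\chi}(c)}^2=\sum_{t\neq0}\chi(t)n(t,c)$ with
\[
	n(t,c)=\sum_{\nu\neq0}\eta\bigl(h(\nu)h(t\nu)\bigr).
\]
By Parseval's identity on $\F_p^{\times}$ it is enough to show that the matrix with entries $n(t,c)-p\,\delta_{t=1}$ has operator norm $O(p)$.

Clearly $n(1,c)=p+O(1)$. Let $t\neq1$. If $h(\nu)$ and $h(t\nu)$ have a common root $\nu\in\overline{\F}_p$, then $t\nu^2=1$ and $(1+t)\nu=2c$, so that
\begin{equation}\label{eq:exc}
	(1+t)^2=4c^2t.
\end{equation}
Suppose that \eqref{eq:exc} fails. Then $R(\nu)=h(t\nu)/h(\nu)$ is a rational function of degree two with $R(0)=1$ and $R(\infty)=t^2$. The quadratic $h(t\nu)-sh(\nu)$, viewed as a binary form, has discriminant $4d(s)$, where
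\[
	d(s)=c^2(t-s)^2-(t^2-s)(1-s)=(c^2-1)(s-t)^2+s(t-1)^2.
\]
So $R$ takes the value $s\in\F_p^{\times}$ at exactly $1+\eta(d(s))$ points of $\PP$. We sum $\eta(R(\nu))$ over the points of $\PP$ other than the zeros and poles, and then substitute $s=tv$. This gives
\[
	n(t,c)+2=\sum_{s\neq0}\eta(s\,d(s))=\kappa\Bigl(\frac{(c^2-1)t}{(t-1)^2}\Bigr),\qquad
	\kappa(z)=\sum_{v\neq0}\eta\Bigl(1+z\frac{(v-1)^2}{v}\Bigr).
\]

Consequently our matrix is a sum of three matrices. The first has entries $O(1)$. The second has entries $O(p)$ and is supported on \eqref{eq:exc}, so it has at most two non-zero entries in each row and in each column. Both have norm $O(p)$. The third has the entries $\kappa\bigl((c^2-1)t/(t-1)^2\bigr)$ for $t\neq1$, and zero for $t=1$.

The maps $c\mapsto c^2-1$ and $t\mapsto(t-1)^2/t$ take values in $\F_p^{\times}$ and are at most two-to-one. The norm of the third matrix is therefore at most twice the norm of convolution by $\kappa$ on $\F_p^{\times}$. The eigenvalues of this convolution are indexed by the characters $\omega$ and equal
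\[
	\sum_{z\neq0}\omega(z)\kappa(z)=(p-1)\delta_{\omega=1}+\Bigl(\sum_{v\neq0,1}\omega(v)\overline{\omega}^2(v-1)\Bigr)\Bigl(\sum_{z\neq0}\omega(z)\eta(1+z)\Bigr).
\]
For $\omega=1$ this is $(p-1)-(p-2)=1$. For $\omega\neq1$ it is a product of two Jacobi sums, each of absolute value at most $\sqrt{p}$. So the third matrix has norm at most $2p$.
\end{proof}

We now have everything that is needed for the key local estimate.

\begin{lemma}\label{lm:local}
For balanced $w$ define $\mathcal{E}_{\chi}(w)$ by
\[
	I_{4,\chi}(w)=2\norm{w}_2^4-\norm{w}_4^4+\mathcal{E}_{\chi}(w).
\]
Then
\[
	\sum_{\chi\neq1}\abs{\mathcal{E}_{\chi}(w)}^2\ll p^{\frac12}\norm{w}_2^8.
\]
\end{lemma}
\begin{proof}
By homogeneity we may assume $\norm{w}_2=1$. Summing $\abs{L_{\chi}w(a,b)}^4$ over all $a,b\in\PP$ we get
\[
	p(p+1)I_{4,\chi}(w)+\norm{w}_4^4=\sum_{x_1,\ldots,x_4\in\PP}W(x)\abs{H_{\chi}(x)}^2.
\]
We split the quadruples into four classes.

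First, suppose that $(x_2,x_3)$ is a permutation of $(x_1,x_4)$. Then $H_{\chi}(x)=p-1$ if $x_1\neq x_4$, and $H_{\chi}(x)=p$ otherwise. These terms contribute
\[
	2(p-1)^2(1-\norm{w}_4^4)+p^2\norm{w}_4^4=p(p+1)(2-\norm{w}_4^4)+O(p).
\]

Second, suppose that we are not in the first case, but that $\{x_1,x_4\}$ meets $\{x_2,x_3\}$. Then $H_{\chi}(x)$ is a vanishing sum of the shape \eqref{eq:orth} with one term removed, so $\abs{H_{\chi}(x)}\leq1$. The contribution is at most $4\norm{w}_2^2\norm{w}_1^2\ll p$.

Third, suppose that the two sets are disjoint and that $x_1=x_4$ or $x_2=x_3$. This class consists of three patterns. On each of them $\abs{H_{\chi}(x)}$ is constant, because $\PGL_2(\F_p)$ is triply transitive. Let $\chi\neq\eta$. If both equalities hold, then $H_{\chi}(x)=0$ by \eqref{eq:orth} for $\chi^2$. If only one holds, then $H_{\chi}(x)$ is a Jacobi sum up to a factor of modulus one, and $\abs{H_{\chi}(x)}^2=p$. By Lemma~\ref{lm:pattern} the contribution is $O(p)$. For $\chi=\eta$ the trivial bound for $H_{\chi}(x)$ gives $O(p^2)$ in the same way.

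Finally, by Lemma~\ref{lm:legendre} and \eqref{eq:Qsym}, the quadruples of distinct points contribute
\[
	\sum_{r\neq0,1}Q(r)\abs{P_{\chi}(c_r)}^2=\sum_{r\neq0,1}Q(r)\bigl(\abs{P_{\chi}(c_r)}^2-p\bigr)+O(p).
\]

Collecting the four classes we arrive at
\[
	\mathcal{E}_{\chi}(w)=\frac{1}{p(p+1)}\sum_{r\neq0,1}Q(r)\bigl(\abs{P_{\chi}(c_r)}^2-p\bigr)+O\bigl(p^{-1}+\delta_{\chi=\eta}\bigr).
\]
The map $r\mapsto c_r$ is a bijection from $\F_p\setminus\{0,1\}$ to $\F_p\setminus\{\pm1\}$. Lemma~\ref{lm:sieve} and Lemma~\ref{lm:cross} now yield
\[
	\sum_{\chi\neq1}\abs{\mathcal{E}_{\chi}(w)}^2\ll p^{-4}\cdot p^3\cdot p^{\frac32}+1\ll p^{\frac12}.\qedhere
\]
\end{proof}

Integrating this over the surface settles the case of a prime modulus.

\begin{lemma}\label{lm:prime}
Let $p\nmid M$ be an odd prime and $0\neq F\in\V(f)$. Then $F_{\chi}\neq0$ for all $\chi\neq1$ modulo $p$, and
\[
	\Bigl(\Av_{\chi\bmod p}\abs{\M(F_{\chi})-2}^2\Bigr)^{\frac12}\leq C\bigl(p^{-\frac14}+p^{-\frac{25}{32}}\M(F)\bigr)
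\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
The non-vanishing is contained in Lemma~\ref{lm:reduction}. Normalise $\mean{\abs{F}^2}=1$. By \eqref{eq:Psi} we have $\mean{\Psi}=1-\abs{\mu}^2\gg1$ and
\[
	\Psi-\mean{\Psi}=(T-\abs{\mu}^2)(\abs{F}^2-1).
\]
The function $\abs{F}^2-1$ has mean zero and mean square $\M(F)-1$. So \eqref{eq:gap} implies
\begin{equation}\label{eq:flat}
	\frac{\mean{\Psi^2}}{\mean{\Psi}^2}=1+O\bigl(p^{-\frac{25}{32}}\M(F)\bigr).
\end{equation}
Each function $F(\alpha_xg)$ has fourth moment $\M(F)$, whence $\mean{\norm{w_g}_4^4}\leq16(p+1)\M(F)$. From Lemma~\ref{lm:second} and Lemma~\ref{lm:reduction} we deduce
\[
	\M(F_{\chi})=\frac{\mean{I_{4,\chi}(w_g)}}{\mean{I_{2,\chi}(w_g)}^2}
	=\frac{1}{(1-p^{-1})^2\mean{\Psi}^2}\Bigl(2\mean{\Psi^2}+\frac{\mean{\mathcal{E}_{\chi}(w_g)}}{(p+1)^2}+O\Bigl(\frac{\M(F)}{p}\Bigr)\Bigr).
\]
There are $p-2\geq p/3$ primitive characters. Minkowski's inequality and Lemma~\ref{lm:local} give
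\[
	\Bigl(\Av_{\chi\bmod p}\abs{\mean{\mathcal{E}_{\chi}(w_g)}}^2\Bigr)^{\frac12}\ll p^{-\frac14}\mean{\norm{w_g}_2^4}=p^{-\frac14}(p+1)^2\mean{\Psi^2}.
\]
It remains to insert \eqref{eq:flat}.
\end{proof}

Because $C$ does not depend on $F$, this lemma can be applied one prime at a time.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $q=p_1\cdots p_n$ with $p_1<\cdots<p_n=P$, and put $q_j=p_1\cdots p_j$. Let $a_0=\M(F)$ and
\[
	a_j=\Bigl(\Av_{\chi\bmod q_j}\M(F_{\chi})^2\Bigr)^{\frac12},\qquad
	d_j=\Bigl(\Av_{\chi\bmod q_j}\abs{\M(F_{\chi})-2}^2\Bigr)^{\frac12}.
\]
A primitive character modulo $q_j$ factors uniquely as $\chi'\chi''$, with $\chi'$ primitive modulo $q_{j-1}$ and $\chi''$ primitive modulo $p_j$. By the Chinese remainder theorem $F_{\chi'\chi''}$ is a non-zero multiple of $(F_{\chi'})_{\chi''}$. We apply Lemma~\ref{lm:prime} to $F_{\chi'}\in\V(f\otimes\chi')$ and take the quadratic mean over $\chi'$. This gives
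\begin{equation}\label{eq:rec}
	d_j\leq Cp_j^{-\frac14}+Cp_j^{-\frac{25}{32}}a_{j-1},\qquad
	a_j\leq2+d_j\leq2+C+Cp_j^{-\frac{25}{32}}a_{j-1}.
\end{equation}
We have $Cp^{-1/32}\leq1$ for all but boundedly many primes. So for every finite set $S$ of primes
\[
	\prod_{p\in S}Cp^{-\frac{25}{32}}\ll\prod_{p\in S}p^{-\frac34}.
\]
Iterating the second inequality in \eqref{eq:rec} we obtain
\[
	a_{n-1}\ll\sum_{i\geq0}3^{-\frac{3i}{4}}+q_{n-1}^{-\frac34}a_0\ll1+q_{n-1}^{-\frac34}\M(F).
\]
The first inequality in \eqref{eq:rec}, with $j=n$, now shows that $d_n\ll P^{-1/4}+q^{-3/4}\M(F)$. Squaring completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wick}]
Twisting commutes with right translation. By Lemma~\ref{lm:reduction}, applied one prime at a time, it is a scalar multiple of an isometry on $\V(f)$. Denote the coordinates of our random vector by $X_1,\ldots,X_n$. For fixed $c\in\C^n$, Theorem~\ref{th:main} applied to $\sum_ic_iF_i$ shows that
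\[
	\Bigl\langle\Bigl\lvert\sum_ic_iX_i\Bigr\rvert^4\Bigr\rangle-2\Bigl\langle\Bigl\lvert\sum_ic_iF_i\Bigr\rvert^2\Bigr\rangle^2
\]
tends to zero in mean square over $\chi$. (It vanishes if $\sum_ic_iF_i=0$.) This expression is a polynomial of bidegree $(2,2)$ in $c$ and $\overline{c}$. Its coefficients are fixed linear combinations of finitely many of its values, so they tend to zero as well. This is the assertion for the moments of bidegree $(2,2)$. The moments of bidegree $(1,1)$ are exactly $\mean{F_i\overline{F_j}}$.

Under $\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(Mq^2)$ with $d\equiv1\bmod M$ the function $F_{\chi}$ is multiplied by $\chi^2(d)$. Therefore a moment of bidegree $(j,j')$ with $j\neq j'$ and $j+j'\leq4$ vanishes unless $\chi^{24}=1$. The proportion of such characters is $O(P^{-1})$.
\end{proof}

\end{document}
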